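\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Q{\mathsf{Q}}

\title{Maximal green sequences exist for Fock--Goncharov quivers in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gluing copies of the pattern in Figure \ref{fig: triangle} along a triangulated surface gives the Fock--Goncharov quiver of $PGL_m$-local systems. This note constructs maximal green sequences for these quivers, for every $m\geq3$ and every surface except the once-punctured closed surfaces and the thrice-punctured sphere. If the surface has no punctures, every triangulation works. For $m=3$, every triangulation of every surface works, including the once-punctured closed surfaces, where none works for $m=2$. The main proof follows a single weight on the vertices, and reduces the problem to a game on triangulations which does not depend on $m$.
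\end{abstract}

\maketitle

\begin{figure}[h!t]
\begin{tikzpicture}[x={(.9cm,0cm)},y={(.45cm,.78cm)}]
\draw[black!30] (0,0)--(4,0)--(0,4)--cycle;
\foreach \a/\b in {0/0,1/0,2/0,0/1,1/1,0/2}{
 \draw[->,shorten >=3pt,shorten <=3pt] (\a+1,\b)--(\a+1,\b+1);
 \draw[->,shorten >=3pt,shorten <=3pt] (\a+1,\b+1)--(\a,\b+1);
 \draw[->,shorten >=3pt,shorten <=3pt] (\a,\b+1)--(\a+1,\b);
 \fill (\a+1,\b) circle (1.5pt);
 \fill (\a+1,\b+1) circle (1.5pt);
 \fill (\a,\b+1) circle (1.5pt);}
\end{tikzpicture}
\caption{The contribution of one triangle when $m=4$}
\label{fig: triangle}
\end{figure}

\section{Quivers and maximal green sequences}

\subsection{Mutation and $g$-seeds}

We use the conventions of \cite{Mul16}. Quivers are finite and have no loops or $2$-cycles. We write $b_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$, and $[a]_+:=\max(a,0)$. \textbf{Mutation} at $k$ adds an arrow $i\to j$ for every path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles.

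A \textbf{$g$-seed} is a quiver on $N$ vertices with a basis $\{g_k\}$ of $\ZZ^N$ indexed by those vertices. It is \textbf{initial} if this is the standard basis. Let $\{c_k\}$ be the dual basis, so that $v=\sum_k c_k(v)g_k$. The vertex $k$ is \textbf{green} if $c_k\geq0$ on $\NN^N$, and \textbf{red} if $c_k\leq 0$ on $\NN^N$. Mutation at a green vertex $k$ replaces $g_k$ by $-g_k+\sum_j[b_{jk}]_+g_j$. Dually,
\begin{equation}\label{eq: rule}
c_k\mapsto -c_k,\qquad c_j\mapsto c_j+[b_{jk}]_+c_k\quad (j\neq k).
\end{equation}
At a red vertex, $b_{kj}$ is used in place of $b_{jk}$. We need both forms of sign coherence.

\begin{thm}[\cite{DWZ10}]\label{thm: sign}
In any $g$-seed obtained from an initial one by mutations, every vertex is green or red. Moreover, for each $i$, the $i$th coordinates of the vectors $g_k$ are all non-negative or all non-positive.
\end{thm}

\subsection{Maximal green sequences}

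A \textbf{green-to-red sequence} for $\Q$ is a sequence of mutations from the initial $g$-seed to one whose vertices are all red. It is a \textbf{maximal green sequence} if each mutation takes place at a green vertex \cite{Kel11}.

Muller showed that the existence of a green-to-red sequence is invariant under mutation, and that the existence of a maximal green sequence is not \cite{Mul16}. In particular, the first does not imply the second. We will use the following result from the same paper.

\begin{thm}[\cite{Mul16}]\label{thm: induced}
The existence of a maximal green sequence passes to induced subquivers.
\end{thm}

\subsection{Quivers from surfaces}

A \textbf{marked surface} $S$ is a compact, connected, oriented surface with a finite non-empty set of marked points which meets every boundary component. Interior marked points are \textbf{punctures}. In this note, a \textbf{triangulation} is an ideal triangulation \emph{without self-folded triangles}, so the three sides of each triangle are distinct. Its \textbf{arcs} are the edges which do not lie in the boundary of $S$.

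\begin{defn}[\cite{FG06}]
Let $\tau$ be a triangulation and $m\geq2$. Divide each triangle into $m^2$ small triangles by lines parallel to its sides. Of these, $\binom m2$ are \textbf{inverted}, and the others are \textbf{upright}. The vertices of the \textbf{Fock--Goncharov quiver} $\Q_m(\tau)$ are the corners of small triangles, other than the marked points and the points on the boundary of $S$. Draw a counterclockwise $3$-cycle around each inverted triangle, discard the arrows which meet the boundary of $S$, and cancel $2$-cycles.
\end{defn}

Each arc carries $m-1$ vertices, and each triangle has $\binom{m-1}2$ interior vertices. For $m\geq3$, these quivers define the cluster structures of higher Teichm\"uller theory in type $A$. The following is known about them.
\begin{itemize}
\item For $m=2$ the answer is complete. Following \cite{ACCERV13,Buc16,BM18}, Mills proved that $\Q_2(\tau)$ has a maximal green sequence if and only if $S$ is not a once-punctured closed surface \cite{Mil17}. See \cite{Tsa26} for closed orbifolds.
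\item For all $m$, Goncharov and Shen showed that the Donaldson--Thomas transformation is a cluster transformation, apart from some exceptional surfaces \cite{GS18}. This gives green-to-red sequences. See also \cite{FP23} on the Weyl group action at punctures.
\item Maximal green sequences are known for double Bott--Samelson cells, which cover the case of a polygon \cite{SW21}, and for CGL extensions \cite{Yak26}. Examples for higher rank surface quivers appear in the physics literature on finite BPS chambers \cite{Xie12}.
\end{itemize}
To our knowledge, there has been no construction of maximal green sequences for general surfaces when $m\geq3$. We prove the following two theorems.

\begin{thm}\label{thm: main}
Let $S$ be a marked surface which admits a triangulation, and which is neither a once-punctured closed surface nor a thrice-punctured sphere. Then $S$ has a triangulation $\tau$ such that $\Q_m(\tau)$ admits a maximal green sequence for every $m\geq3$. If $S$ has no punctures, every triangulation has this property.
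\end{thm}

\begin{thm}\label{thm: three}
For every triangulation $\tau$ of every marked surface, $\Q_3(\tau)$ admits a maximal green sequence.
\end{thm}

Thus the exception for once-punctured closed surfaces, of which the Markov quiver is the first case, disappears on passing from $PGL_2$ to $PGL_3$. By \cite{Kel11}, each sequence constructed here writes the refined Donaldson--Thomas invariant of the quiver as a finite product of quantum dilogarithms, with no inverses.

\begin{rem}
These results fall short of a full classification. For $m\geq4$, they leave open the two excluded kinds of surface, and arbitrary triangulations of punctured surfaces. They do not treat groups outside type $A$, or the problem of deciding whether an arbitrary quiver has a maximal green sequence.
\end{rem}

\section{Existence of maximal green sequences}

This section deduces both theorems from three statements, whose proofs are in Section \ref{section: proofs}.

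\subsection{Weights}

Fix $v\in\NN^N$, and call $c_k(v)$ the \textbf{weight} of the vertex $k$ in a given $g$-seed. The initial weights are the coordinates of $v$. By Theorem \ref{thm: sign}, a vertex of positive weight is green and a vertex of negative weight is red.

Call a sequence of mutations \textbf{positive} if each takes place at a vertex of positive weight. By \eqref{eq: rule}, a mutation at a vertex of weight $x>0$ changes that weight to $-x$, and adds $x$ to the tail of each incoming arrow. We may therefore work with weights and forget the $g$-vectors. The first lemma allows some weights to be zero.

\begin{lemma}\label{lemma: finish}
Suppose that a positive sequence, starting from the initial $g$-seed of $\Q$, ends with no vertex of positive weight. Suppose that, in the final quiver, the induced subquiver on the vertices of weight zero admits a maximal green sequence. Then the concatenation of the two sequences is a maximal green sequence for $\Q$.
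\end{lemma}

Next, let $C=(v_1,\dots,v_n)$ be a list of $n\geq2$ distinct vertices, with indices taken modulo $n$. We call $C$ a \textbf{balanced cycle} if the following hold.
\begin{itemize}
\item The induced subquiver on $C$ is the oriented cycle $v_1\to\cdots\to v_n\to v_1$. For $n=2$, this means that it has no arrows.
\item For each vertex $w\notin C$ there are integers $a_t(w)\geq0$, at least one of which is zero, such that $b_{wv_t}=a_t(w)-a_{t-1}(w)$ for all $t$.
\end{itemize}
In other words, before $2$-cycles are cancelled, $w$ is joined to $C$ by $a_t(w)$ paths $v_{t+1}\to w\to v_t$. We say that $w$ is \textbf{attached} to the arrow $v_t\to v_{t+1}$ that many times.

\begin{lemma}\label{lemma: cycle}
Let $C$ be a balanced cycle in which each $v_t$ has weight $x_t>0$. There is a positive sequence $R(C)$ which, after a relabeling of $C$, returns the same quiver. It gives $v_{t+1}$ the weight $-x_t$, and adds $\sum_t a_t(w)x_t$ to the weight of each $w\notin C$.
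\end{lemma}

The sequence $R(C)$ is not new; see \cite{Buc16,GS18,IIO21}. We include a proof because we need its exact effect on weights.

\subsection{A game on triangulations}

A \textbf{position} is a triangulation with an integer weight $x_e$ on each arc $e$. There are two kinds of move. In both, sides are counted with multiplicity, and additions to boundary segments are ignored.

\begin{itemize}
\item \textbf{Flip.} Choose an arc $e$ with $x_e>0$ whose flip creates no self-folded triangle. In each of the two triangles containing $e$, add $x_e$ to the side which precedes $e$ in counterclockwise order. Then flip $e$, and give the new arc weight $-x_e$.
\item \textbf{Turn.} Choose a puncture $p$ such that no arc is a loop at $p$, and such that the arcs $e_1,\dots,e_k$ at $p$, numbered clockwise, have weights $x_1,\dots,x_k>0$. For each $j$ modulo $k$, add $x_j$ to the side opposite $p$ in the triangle between $e_j$ and $e_{j+1}$, and give $e_{j+1}$ the weight $-x_j$. The triangulation does not change.
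\end{itemize}

A triangulation is \textbf{winnable} if some sequence of moves takes it from a position with all weights positive to a position with all weights negative. The following is our main tool.

\begin{thm}\label{thm: lift}
If $\tau$ is winnable, then $\Q_m(\tau)$ admits a maximal green sequence for every $m\geq3$.
\end{thm}

\begin{rem}
The proof puts the weight $x_e$ on every vertex of the arc $e$, and zero inside the triangles. This is the tropical form of the embedding of classical Teichm\"uller space in higher Teichm\"uller space \cite{FG06}. The three kinds of step we use (flips, Weyl group elements at punctures, and mutations inside triangles) are also the ingredients of \cite{GS18}. The new point is that these weights show how to order the steps so that every mutation is green.
\end{rem}

\subsection{Surfaces without punctures}

\begin{prop}\label{prop: unpunctured}
Every triangulation of a surface without punctures is winnable.
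\end{prop}

\begin{proof}
By \cite{Mil17}, $\Q_2(\tau)$ has a maximal green sequence. Take $v=(1,\dots,1)$, so that green vertices have positive weight and red vertices have negative weight. Self-folded triangles cannot occur without punctures. Hence each mutation is a flip, and \eqref{eq: rule} is the rule for a flip in the game.
\end{proof}

\subsection{Closed surfaces}

Color the punctures of $S$ black and white, and regard any marked points on the boundary as white. A \textbf{frame} is a graph $\Gamma$ embedded in $S$ and containing its boundary, such that
\begin{itemize}
\item its vertices are the white points, and each has degree at least $2$, and
\item each face is a disc with at least two sides and contains exactly one black puncture.
\end{itemize}
Join each black puncture to every corner of its face by a \textbf{spoke}. The edges of $\Gamma$ and the spokes form a triangulation $\tau_\Gamma$.

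\begin{prop}\label{prop: closed}
If $\Gamma$ is a frame on a closed surface, then $\tau_\Gamma$ is winnable.
\end{prop}

\begin{proof}
The spokes cut $S$ into quadrilaterals whose corners alternate in color. The edges of $\Gamma$ are their white diagonals. Every puncture meets at least two spokes, so no choice of diagonals produces a self-folded triangle.

Say that a position has type $(x,y)$ if all spokes have weight $x$ and all diagonals have weight $y$. Suppose that all diagonals are white. Then there are no loops at black punctures, each spoke meets exactly one black puncture, and each diagonal is opposite a black puncture in two triangles. If $x>0$, turning at every black puncture therefore has the effect
\[ (x,y)\mapsto(-x,\,y+2x). \]
In a counterclockwise traversal of a triangle, the side which precedes the diagonal is the spoke running from black to white. The two triangles containing a given spoke traverse it in opposite directions. If $y>0$, flipping every diagonal therefore has the effect
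\[ (x,y)\mapsto(x+y,\,-y), \]
and makes the diagonals black. The same statements hold with the colors exchanged. Now turn at the black punctures, flip, turn at the white punctures, and flip again:
\[ (1,1)\mapsto(-1,3)\mapsto(2,-3)\mapsto(-2,1)\mapsto(-1,-1). \qedhere\]
\end{proof}

\subsection{Surfaces with boundary}

If $S$ has boundary, glue it to its mirror image to obtain a closed surface. A triangulation $\tau$ of $S$ doubles to a triangulation $\widehat\tau$, and $\Q_m(\tau)$ is an induced subquiver of $\Q_m(\widehat\tau)$. A frame doubles to a frame. Theorems \ref{thm: induced} and \ref{thm: lift} and Proposition \ref{prop: closed} now show that $\Q_m(\tau_\Gamma)$ admits a maximal green sequence for every frame $\Gamma$ on any marked surface, and every $m\geq 3$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $n$ be the number of punctures. If $n=0$, use Proposition \ref{prop: unpunctured} and Theorem \ref{thm: lift}. For $n\geq1$, we find a frame in all but one case.
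\begin{itemize}
\item If $S$ is closed of genus $g\geq1$ and $n\geq2$, take $2g$ loops at a white puncture which cut $S$ into one disc. Subdivide one loop with $n-2$ further white punctures.
\item If $S$ is a sphere and $n\geq4$, take a cycle through $n-2$ white punctures.
\item If $S$ has boundary and is not a disc, take the boundary together with arcs between boundary marked points which cut $S$ into one disc. Subdivide one arc with $n-1$ white punctures.
\item If $S$ is a disc with at least two boundary marked points, take the boundary when $n=1$. When $n\geq2$, add a path through $n-2$ white punctures joining two distinct boundary marked points.
\item If $S$ is a disc with one boundary marked point and $n\geq3$, take the boundary and a loop at that point through $n-2$ white punctures.
\end{itemize}
The once-punctured monogon has no triangulation, so only the twice-punctured monogon remains. Let $\partial$ be its boundary segment. Triangulate it by an arc $u$ between the punctures $p$ and $q$, an arc $w$ from $q$ to the boundary, and two arcs $y,z$ from $p$ to the boundary. The triangles have counterclockwise sides $(y,u,w)$, $(z,w,u)$ and $(z,y,\partial)$.

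Turn at $q$, flip $z$, turn at $p$, and flip $w$. Let each new arc keep the name of the arc it replaces. After the first flip, the triangles are $(y,u,w)$, $(u,y,z)$ and $(\partial,w,z)$. The weights of $(u,w,y,z)$ are successively
\[ (1,1,1,1),\ (-1,-1,2,2),\ (1,-1,2,-2),\ (-2,1,-1,-1),\ (-1,-1,-1,-1). \]
No self-folded triangle appears, so Theorem \ref{thm: lift} applies.
\end{proof}

\subsection{The case $m=3$}

On a once-punctured closed surface every arc is a loop, so no turn is ever legal. For $m=3$, we instead use weights which are non-zero inside the triangles.

\begin{proof}[Proof of Theorem \ref{thm: three}]
By doubling and Theorem \ref{thm: induced}, we may assume that $S$ is closed. Each triangle has one interior vertex $t$, its \emph{center}. Number the vertices on its sides $s_1,\dots,s_6$ counterclockwise, so that the pairs $\{s_1,s_2\}$, $\{s_3,s_4\}$, $\{s_5,s_6\}$ lie on the three sides. The triangle contributes the $3$-cycles
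\begin{equation}\label{eq: three}
t\to s_2\to s_3\to t,\qquad t\to s_4\to s_5\to t,\qquad t\to s_6\to s_1\to t.
\end{equation}
Say that the weights have type $(x,y)$ if every vertex on an arc has weight $x$ and every center has weight $y$.

The vertices on arcs form disjoint oriented cycles, one around each puncture, with no arrows between different cycles. Each center is attached to three arrows of these cycles in total. Consecutive corners at a puncture belong to different triangles, so no center is attached to every arrow of one cycle. The cycles are therefore balanced. If $x>0$, applying Lemma \ref{lemma: cycle} to each of them preserves the quiver and has the effect
\[ (x,y)\mapsto(-x,\,y+3x). \]

Now mutate once at every center. No two centers are adjacent, so these mutations are independent. Mutation at $t$ adds an arrow from each odd $s_i$ to each even $s_j$. Three of these nine arrows cancel arrows in \eqref{eq: three}. Three more run counterclockwise along the sides, and cancel the corresponding arrows from the neighboring triangles. What remains is
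\[ t\to s_1\to s_4\to t,\qquad t\to s_3\to s_6\to t,\qquad t\to s_5\to s_2\to t. \]
Exchanging the two vertices on every arc turns this back into \eqref{eq: three}, so the quiver is again $\Q_3(\tau)$. Each vertex on an arc is odd in exactly one of its two triangles. If $y>0$, the sequence is positive and has the effect
\[ (x,y)\mapsto(x+y,\,-y). \]

Alternating the two steps gives a positive sequence
\[ (1,1)\mapsto(-1,4)\mapsto(3,-4)\mapsto(-3,5)\mapsto(2,-5)\mapsto(-2,1)\mapsto(-1,-1), \]
at the end of which every vertex is red.
\end{proof}

\section{Proofs}\label{section: proofs}

\subsection{Vertices of weight zero}

\begin{proof}[Proof of Lemma \ref{lemma: finish}]
Let $Z$ be the set of indices $i$ for which the $i$th coordinate of $v$ is zero. We claim that, along a positive sequence, every $g$-vector has non-negative $i$th coordinate for each $i\in Z$.

This holds initially. Suppose that it first fails, for some $i\in Z$, after a mutation at $k$. By Theorem \ref{thm: sign}, the $i$th coordinate of $g_j$ is then zero for all $j\neq k$. So the $i$th coordinate function is a non-zero multiple of $c_k$. This forces $c_k(v)=0$, which contradicts positivity and proves the claim.

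Let $Y$ be the set of vertices of weight zero at the end of the positive sequence, and let $j\in Y$. The coefficients of the linear function $c_j$ have a common sign and $c_j(v)=0$, so they vanish outside $Z$. Since $c_j(g_j)=1$ and $g_j$ is non-negative on $Z$, their common sign is positive. Hence every vertex of $Y$ is green.

Using this $g$-seed, define $\phi:\ZZ^N\to\ZZ^Y$ by $\phi(u)=(c_j(u))_{j\in Y}$. Then $\phi(\NN^N)\subseteq\NN^Y$ and $\phi(v)=0$. Now run the given maximal green sequence both in the whole quiver and in the initial $g$-seed of the induced subquiver on $Y$. Write $c_j^\dagger$ for the functions belonging to the latter. At the start,
\[ c_j=c_j^\dagger\circ\phi\qquad\text{for all }j\in Y. \]
As long as this identity holds, a vertex of $Y$ has the same color in both $g$-seeds. The next mutation is then green in both, and \eqref{eq: rule} preserves the identity. So all the mutations are green, and they end with $Y$ red.

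Each of these mutations takes place at a vertex of weight zero, so no weight changes. The vertices outside $Y$ keep their negative weights and are also red.
\end{proof}

\subsection{Oriented cycles}

\begin{proof}[Proof of Lemma \ref{lemma: cycle}]
We use induction on $n$. For a vertex $w\notin C$, write $a_t=a_t(w)$.

Let $n=2$, and mutate at $v_1$ and then at $v_2$. We have $b_{wv_1}=a_1-a_2=-b_{wv_2}$ for every $w$. The arrows created between outside vertices by the two mutations are therefore opposite, and cancel. Exchanging the labels $v_1$ and $v_2$ restores the quiver, and gives these vertices the stated weights. The weight of $w$ increases by
\[ [a_1-a_2]_+x_1+[a_2-a_1]_+x_2, \]
which equals $a_1x_1+a_2x_2$ because $\min(a_1,a_2)=0$.

Let $n\geq3$, and mutate at $v_1$. Then $C'=(v_2,\dots,v_n)$ is an oriented cycle with weights $x_2,\dots,x_{n-1},x_n+x_1$. The vertex $v_1$ has weight $-x_1$, and is attached once to the new arrow $v_n\to v_2$. The weight of $w$ increases by $[a_1-a_n]_+x_1$. The new values of $b_{wv_2}$ and $b_{wv_n}$ are
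\[ a_2-\min(a_1,a_n)\qquad\text{and}\qquad\min(a_1,a_n)-a_{n-1}. \]
Thus $w$ is attached $\min(a_1,a_n)$ times to $v_n\to v_2$, and as before to the other arrows. One of these multiplicities is zero, so $C'$ is balanced.

Apply $R(C')$, which preserves the quiver. Now $v_2$ has weight $-x_n-x_1$, and $v_{t+1}$ has weight $-x_t$ for $2\leq t\leq n-1$. The weight of $v_1$ is $-x_1+(x_n+x_1)=x_n>0$.

Finally, mutate at $v_1$ again. This restores the original quiver, gives $v_1$ and $v_2$ the weights $-x_n$ and $-x_1$, and adds $[a_n-a_1]_+x_n$ to the weight of $w$. The total gain of $w$ is
\[ [a_1-a_n]_+x_1+\sum_{t=2}^{n-1}a_tx_t+\min(a_1,a_n)(x_n+x_1)+[a_n-a_1]_+x_n=\sum_{t=1}^n a_tx_t. \qedhere\]
\end{proof}

\subsection{Lifting a flip}

From now on, fix $m\geq3$. The \textbf{lift} of a position on $\tau$ is the quiver $\Q_m(\tau)$ with weight $x_e$ at each vertex on the arc $e$, and weight zero at each vertex inside a triangle.

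The mutations in the next lemma are those of \cite{FG06}. We describe them by height functions, as is usual for the octahedron recurrence \cite{Spe07}.

\begin{lemma}\label{lemma: flip}
If two positions differ by a flip, then a positive sequence takes the lift of the first to the lift of the second.
\end{lemma}

\begin{proof}
Model the quadrilateral around the flipped arc $e$ on the square $[0,m]^2$, with $e$ joining $(0,0)$ to $(m,m)$. The sides which precede $e$ are the left and right sides. At first we treat all four sides as distinct arcs.

A \emph{height function} is an integer function $h$ on the lattice points of the square which changes by $\pm1$ along each horizontal or vertical unit edge. It determines a quiver $\Q(h)$, as follows.
\begin{enumerate}
\item Direct each horizontal edge from its higher end to its lower end, and each vertical edge from its lower end to its higher end.
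\item If $h$ takes three values on a unit square, its edges form two directed paths between the corners of middle height. Add the diagonal arrow which closes both paths.
\item Erase the edges on the boundary of $[0,m]^2$.
\end{enumerate}
The contributions of the quadrilateral to the Fock--Goncharov quiver, before and after the flip, are $\Q(h_0)$ and $\Q(h_1)$, where
\[ h_0(i,j)=|i-j|,\qquad h_1(i,j)=m-|i+j-m|. \]

Let $u$ be an interior point at which $h$ has a local minimum. Then $u$ has arrows from its two horizontal neighbors, arrows to its two vertical neighbors, and no others. In each unit square at $u$, mutation at $u$ creates a diagonal if $h$ took two values there, and cancels the diagonal if $h$ took three. The result is $\Q(h')$, where $h'$ is obtained by raising $h(u)$ by $2$.

The functions $h_0\leq h_1$ have the same parity and agree on the boundary. We can pass from $h_0$ to $h_1$ by raising local minima. Indeed, among the points where $h<h_1$, choose $u$ of least height. A lower neighbor $u'$ would satisfy
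\[ h(u')=h_1(u')\geq h_1(u)-1\geq h(u)+1, \]
which is absurd. So $u$ is a local minimum.

We claim that, throughout this process, the interior point $(i,j)$ has weight
\begin{equation}\label{eq: second}
\frac{x_e}{2}\bigl(h(i-1,j)-2h(i,j)+h(i+1,j)\bigr).
\end{equation}
For $h_0$, this is $x_e$ on the diagonal and zero elsewhere, as required. At a local minimum it equals $x_e>0$. Mutation there changes the weight to $-x_e$ and adds $x_e$ to the two horizontal neighbors. Raising the minimum changes \eqref{eq: second} in the same way. This proves the claim, and shows that the sequence is positive.

For $h_1$, the expression \eqref{eq: second} is $-x_e$ on the new diagonal and zero elsewhere. Each of the points $(1,j)$ and $(m-1,j)$ with $0<j<m$ is raised exactly once. So every vertex on the left or right side gains $x_e$, while the top and bottom sides gain nothing. These are the weights prescribed by the game.

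It remains to place the square in $S$. Points on the boundary of $S$ are never mutated, and can simply be deleted. The other triangles contribute no arrows at interior points of the square. Two adjacent sides cannot be identified, since there would then be a self-folded triangle before or after the flip. An identification of opposite sides never identifies a horizontal neighbor of $u$ with a vertical one, so it cancels no arrows at $u$. Hence each mutation, together with its effect on weights, commutes with the gluing.
\end{proof}

\subsection{Lifting a turn}

\begin{lemma}\label{lemma: turn}
If two positions differ by a turn, then a positive sequence takes the lift of the first to the lift of the second.
\end{lemma}

\begin{proof}
Let the turn be at $p$, with arcs $e_1,\dots,e_k$ of weights $x_1,\dots,x_k$. There are no self-folded triangles, so $k\geq2$. There are no loops at $p$, so the $k$ triangles at $p$ are distinct, and their sides opposite $p$ are not among the $e_j$.

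For $1\leq i\leq m$, let \emph{level $i$} consist of the lattice points of these triangles on the $i$th line from $p$ parallel to the opposite side. In the triangle between $e_j$ and $e_{j+1}$, name them
\[ (i;j,0),\ (i;j,1),\ \dots,\ (i;j,i)=(i;j+1,0). \]
The points $(i;j,0)$ lie on $e_j$ and will be called \emph{radial}. Level $m$ lies on the sides opposite $p$.

For $i<m$, level $i$ is an oriented cycle $C_i$ of length $ki$, with arrows
\[ (i;j,a)\to(i;j,a+1),\qquad 0\leq a<i. \]
Such an arrow borders an inverted triangle with apex $(i+1;j,a+1)$ and an upright triangle with apex $(i-1;j,a)$. The inverted triangles account for all arrows between levels $i$ and $i+1$. For $i\geq2$, the upright triangles, oriented as $3$-cycles, account for all arrows between levels $i$ and $i-1$, because their edges along each $e_j$ cancel in pairs.

So the vertices attached to an arrow of $C_i$ are its two apexes, omitting $p$ and any point on the boundary of $S$. A vertex outside $C_i$ is attached to at most two arrows. When $i=1$ it is attached to at most one, since $m\geq3$. As $ki\geq4$ for $i\geq2$, each $C_i$ is balanced.

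Consider the following four states for the weights on a level.
\[
\begin{array}{c|cc}
\text{state} & \text{weight of }(i;j,0) & \text{weight of }(i;j,a)\text{ for }0<a<i\\ \hline
\mathsf A & x_j & 0\\
\mathsf B & x_j & x_j\\
\mathsf C & -x_{j-1} & -x_j\\
\mathsf D & -x_{j-1} & 0
\end{array}
\]
Level $1$ has only radial points, so there $\mathsf A=\mathsf B$ and $\mathsf C=\mathsf D$.

If level $i<m$ is in state $\mathsf B$, then $R_i:=R(C_i)$ is a positive sequence. By Lemma \ref{lemma: cycle}, it has the following effects and no others.
\begin{itemize}
\item Level $i$ passes to state $\mathsf C$.
\item Each non-radial vertex $(i+1;j,a)$ gains $x_j$. If $i+1<m$, this takes level $i+1$ from $\mathsf A$ to $\mathsf B$, or from $\mathsf C$ to $\mathsf D$.
\item For $i\geq2$, each non-radial vertex $(i-1;j,a)$ gains $x_j$, and each radial vertex $(i-1;j,0)$ gains $x_{j-1}+x_j$. This takes level $i-1$ from $\mathsf D$ to $\mathsf B$.
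\end{itemize}
Initially all levels below $m$ are in state $\mathsf A$. Apply, from left to right,
\[ (R_1)\,(R_2R_1)\,(R_3R_2R_1)\cdots(R_{m-1}\cdots R_2R_1). \]
We claim that before the $i$th block, the levels below $i$ are in state $\mathsf D$, level $i$ is in state $\mathsf B$, and levels $i+1,\dots,m-1$ are in state $\mathsf A$.

This holds for $i=1$. Within the $i$th block, each $R_l$ with $l\geq2$ puts level $l-1$ in state $\mathsf B$. So $R_{l-1}$ may be applied next, and it moves level $l$ from $\mathsf C$ to $\mathsf D$. The block therefore leaves levels $1,\dots,i$ in state $\mathsf D$. If $i+1<m$, its first factor also puts level $i+1$ in state $\mathsf B$. This proves the claim by induction.

At the end, all levels below $m$ are in state $\mathsf D$. The factor $R_{m-1}$ occurs exactly once, and adds $x_j$ to every vertex on the side opposite $p$ in the triangle between $e_j$ and $e_{j+1}$. These are the weights prescribed by the game.
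\end{proof}

\subsection{Lifting the game}

\begin{proof}[Proof of Theorem \ref{thm: lift}]
Choose a winning sequence of moves, and let $v\in\NN^N$ be the vector of weights in the lift of its first position. Lemmas \ref{lemma: flip} and \ref{lemma: turn} give a positive sequence from the initial $g$-seed of $\Q_m(\tau)$ to the lift of the last position. There, every vertex on an arc has negative weight, and every vertex inside a triangle has weight zero.

The induced subquiver on the vertices of weight zero is a disjoint union, with one piece for each triangle. Each piece is an induced subquiver of the quiver on $\{1,\dots,m\}^2$ with arrows
\[ (i,j)\to(i+1,j),\qquad (i,j)\to(i,j+1),\qquad (i+1,j+1)\to(i,j). \]
This is the triangle product of two linearly oriented quivers of type $A_m$. The triangle product of an acyclic quiver with a Dynkin quiver admits a maximal green sequence \cite{GK21}. By Theorem \ref{thm: induced}, so does each piece, and hence so does their disjoint union. Lemma \ref{lemma: finish} completes the proof.
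\end{proof}

\end{document}
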